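\documentclass[fontsize=12pt,a4paper,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand\eps{\varepsilon}
\newcommand\mi{\mathrm{i}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Ob{\overline{\Omega}}
\renewcommand\Re{\mathrm{Re}\,}
\renewcommand\Im{\mathrm{Im}\,}

\begin{document}

\title{\LARGE Beyond real blow-up, through complex time:\\
Masuda's detour for arbitrary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the early 1980s, Masuda continued almost constant solutions of
\begin{equation*}
w_t=\Delta w+w^2 \tag{*}
\end{equation*}
past their blow-up time $T$, along a detour in complex time. We remove the restriction to almost constant data.

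\smallskip\noindent
In dimensions $n\leq5$, under Neumann or periodic boundary conditions, \emph{every} real blow-up solution of (*) continues analytically around $T$. The continuation returns to the real time axis \emph{immediately}: it is a classical solution for all $t>T$, and it decays to zero. Unless the solution is spatially homogeneous, the upper and lower detours disagree at every point. Analogous results hold for $w^2-\lambda$, and for positive solutions with any subcritical power $w^p,\ p\geq2$. The proof treats the solution as a Herglotz function of time.

\smallskip\noindent
We also address the two conjectures of Cho, Okamoto, and Sh\={o}ji. Nonhomogeneous solutions have neither poles nor essential singularities in time, as they predicted. For any nonlinear polynomial, moreover, only equilibria are entire in time. Their second conjecture is false: there are arbitrarily small real analytic data for which $\mi\psi_s=\psi_{xx}+\psi^2$ blows up on the circle.
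\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{PDE motivation}

We study semilinear heat equations
\begin{equation}\label{PDE}
w_t=\Delta w+f(w)
\end{equation}
in complex time $t=r+\mi s$. Suppose a real solution $u(r)$ becomes unbounded as $r\nearrow T<\infty$. Real continuation beyond $T$ is often impossible; see \cite{BC,QS} on complete blow-up. However, $u$ is analytic in time before $T$, and analytic continuation may lead around the singularity.

For spatially homogeneous solutions this is a matter of phase portraits. Fiedler \cite{Fie} classifies the generic portraits of polynomial and rational ODEs $\dot w=f(w)$. A small imaginary shift of time moves a blow-up orbit to a neighboring trajectory, which passes the singularity and then follows a blow-down orbit. The stated motivation of \cite{Fie} is the PDE \eqref{PDE}, where three questions arise.
\begin{enumerate}[(1)]
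\item Does a complex detour around $T$ exist for general data? If so, when does it return to real time, and do the upper and lower detours agree?
\item Which singularities can occur in complex time? Can there be none at all?
\item In imaginary time, $\psi(s):=w(r_0-\mi s)$ solves the nonconservative Schrödinger equation
\begin{equation}\label{NLS}
\mi\psi_s=\psi_{xx}+f(\psi)\,,
\end{equation}
here in one space dimension. For $f(w)=w^2$, can real initial data blow up?
\end{enumerate}

\subsection{Earlier work}

Question (1) is due to Masuda \cite{Mas82,Mas84}. He considered $f(w)=w^2$ with Neumann boundary conditions, and initial data close to a positive constant. By perturbation from the ODE, he constructed continuations which rejoin the real axis some time after $T$. He also showed that the upper and lower continuations agree only for constant data.

Cho, Okamoto, and Sh\={o}ji \cite{COS} computed detours for large data on the circle. They reported that they were unable to prove global existence without closeness to a constant. Their computations led to two conjectures; see also the account in \cite{TLJO}.
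\begin{enumerate}[(C1)]
\item Nonhomogeneous solutions of $w_t=w_{xx}+w^2$ have branching singularities in time, and no others.
\item The equation $\mi\psi_s=\psi_{xx}+\psi^2$ is globally well-posed for all real initial data, small or large.
\end{enumerate}
Takayasu, Lessard, Jaquette, and Okamoto \cite{TLJO} gave a computer-assisted proof of branching for the single initial condition $50(1-\cos2\pi x)$. Fasondini, King, and Weideman \cite{FKW} studied complex continuation of nearly flat solutions, numerically and by matched asymptotics.

Closest to our approach is Stuke \cite{Stu}. He treated the blow-up orbit in the fastest unstable manifold of the positive equilibrium, for the quadratic Dirichlet problem on an interval. He continued that orbit along horizontal lines $s=\mathrm{const}$, and back to the real axis after a finite \emph{resurrection time} $T_1$. His tool, and our starting point, is the invariance of convex regions \cite{Wei}. For $f(w)=w^2$, invariant disks were exploited by Guo, Ninomiya, Shimojo, and Yanagida \cite{GNSY}. The resulting bounds degenerate as $s\searrow0$, and give no regularity on the interval between $T$ and $T_1$. Our main task is to close this interval.

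Concerning question (2), Fiedler and Stuke \cite{FS} showed that certain heteroclinic orbits of a quadratic equation are not entire in time. They used Poincaré linearization. This requires nonresonance and a stable target, and leads to excluded parameters and to restrictions like Morse index at most $22$.

Concerning question (3), Jaquette \cite{Jaq} found numerical counterexamples to (C2). He located them on the strong stable manifold of zero for the heat equation, and attributed them to resonant secular growth. A proof of blow-up was left open there.

\subsection{Complex PDE setting}\label{Set}

Throughout, $\Omega$ is either a smooth bounded connected domain in $\R^n$, with Neumann boundary conditions, or a flat $n$-torus. Let $X:=C(\Ob,\C)$, with the supremum norm $\|\cdot\|$. A \emph{solution on an open set} $D\subseteq\C$ is a holomorphic map $w:D\to X$ which solves \eqref{PDE} classically along each horizontal segment of $D$. We call $w$ \emph{homogeneous} if it does not depend on $x$. The letters $C,c$ denote varying positive constants.

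We use the following standard facts; see \cite{Lun,LSU,Dav}.
\begin{enumerate}[(S1)]
\item Let $f$ be holomorphic on an open set. The real-time solution $\Phi^r(w_0)$ of \eqref{PDE} exists as long as its values stay in a compact subset of that set. Each $\Phi^r$ is holomorphic on its open domain in $X$. Each real-time solution extends to a solution on a complex neighborhood of its open time interval.
\item Local $L^m$ and Schauder estimates hold up to the boundary. Moreover, if a continuous function $V\geq0$ satisfies $V_r\geq\Delta V-CV$ in a connected cylinder, in the sense of distributions, and vanishes at an interior point, then it vanishes at all earlier times.
\item The kernel of $e^{\sigma\Delta}$ is positive on $\Ob\times\Ob$, has unit mass, and is bounded by $C\sigma^{-n/2}$ for $0<\sigma\leq1$. On bounded time intervals, the solution of $\Xi_r=\Delta\Xi+U$ with zero initial value satisfies $\|\Xi_r\|_{L^m}\leq C\|U\|_{L^m}$, for $1<m<\infty$.
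\end{enumerate}
Fact (S1) allows \emph{horizontal continuation}. Suppose $w$ is a solution near a vertical segment, and all real-time solutions starting from that segment exist for some common time. Then they form a solution on the rectangle which they sweep out. Indeed $w(t)=\Phi^\rho(w(t-\rho))$, locally, is a composition of holomorphic maps.

\subsection{Outline}

Section \ref{Res} states the results. Section \ref{Ex} contains two examples. The first supplies our invariant regions, and the second shows how a detour can fail. The main theorem \ref{thmA} is proved in section \ref{PfA}. Sections \ref{PfB} and \ref{PfC}, on questions (2) and (3), are independent of that proof. Section \ref{Dis} discusses what remains open.

\section{Main Results}\label{Res}

\subsection{Continuation beyond blow-up}

We consider real solutions $u$ of \eqref{PDE}, with $u(0)=u_0\in X$, in either of two settings:
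\begin{itemize}
\item[(R)] $f(w)=w^2-\lambda$ with $\lambda\geq0$, and $u_0$ is any real function;
\item[(P)] $f(w)=w^p$ with real $p\geq2$, and $u_0>0$.
\end{itemize}
Put $p:=2$ in case (R), and $\lambda:=0$ in case (P). Noninteger powers refer to the principal branch. We abbreviate
\begin{equation}
k:=p-1\geq1\,,\qquad \Sigma:=\{w\neq0\,:\ 0<\arg w<\pi/k\}\,.
\end{equation}
For $p=2$, the sector $\Sigma$ is the upper half-plane.

\begin{thm}\label{thmA}
In setting \emph{(R)} or \emph{(P)}, let $u$ blow up at time $T<\infty$. Assume one of the following:
\begin{enumerate}[(a)]
\item $p$ is subcritical, i.e. $(n-2)p<n+2$;
\item $u_r(r_0,\cdot)\geq0$ for some $0<r_0<T$;
\item $u_r\geq\eps f(u)-C$ on $\Ob$, for some $\eps,C>0$ and all $r<T$ close to $T$.
\end{enumerate}
Then $u$ extends to a solution $w$ on an open set which contains
\begin{equation}
(0,T)\ \cup\ \{r+\mi s\,:\ r>t_0\,,\ 0<s<s_0\}\ \cup\ (T,\infty)\,,
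\end{equation}
for some $0<t_0<T$ and $s_0>0$. The restriction $w^+$ of $w$ to $(T,\infty)$ has the following properties.
\begin{enumerate}[(i)]
\item It is a classical solution for all $r>T$, and $w^+(r)\to-\sqrt\lambda$ uniformly as $r\to\infty$.
\item If $u$ is not homogeneous, then $w^+(r,x)\in\Sigma$ for all $r>T$ and $x\in\Ob$. In particular, the lower continuation $w^-=\overline{w^+}$ differs from $w^+$ at every point.
\item If $x\in\Ob$ is not a blow-up point, then $u$ and $w^+$ join to a classical solution near $(T,x)$.
\end{enumerate}
\end{thm}

For Masuda's equation, assumption \emph{(a)} means $n\leq5$. In these dimensions question (1) is answered for all real data. The detour exists, the resurrection time equals the blow-up time, and the two detours agree if and only if $u$ is homogeneous. No assumption is made on the blow-up set or the blow-up profile.

\subsection{Entire solutions and isolated singularities}

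The next result holds in all dimensions, and for complex-valued solutions.

\begin{thm}\label{thmB}
Let $f$ be a complex polynomial of degree $d\geq2$.
\begin{enumerate}[(i)]
\item Any solution of \eqref{PDE} on $D=\C$ is independent of time.
\item Let $w$ be a solution on a punctured disk. Then either the singularity is removable, or else $d=2$ and $w$ is homogeneous with a simple pole.
\end{enumerate}
\end{thm}

Theorems \ref{thmA}\emph{(ii)} and \ref{thmB}\emph{(ii)} confirm (C1) in the following sense. For nonhomogeneous solutions, real blow-up always produces branching, and no isolated singularity is single-valued. Theorem \ref{thmB}\emph{(i)} removes all restrictions on spectra, targets, and parameters from the non-entireness results of \cite{FS} for the heat equation.

\subsection{Schrödinger blow-up}

Let $\Omega=\R/2\pi\mathbb{Z}$. Other lengths follow by scaling, and Neumann intervals by reflection. A solution of \eqref{NLS} \emph{blows up} if its $H^1$-norm tends to infinity in finite time. Its supremum norm is then unbounded too, by Gronwall's inequality. For real $f$ and real data, $\psi(-s)=\overline{\psi(s)}$, so that blow-up occurs in both time directions.

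\begin{cor}\label{corB}
Let $f$ be a real polynomial of degree at least $2$. Let $\Gamma(r),\ r\in\R$, be any nonstationary real solution of \eqref{PDE}, for example a heteroclinic orbit. Then the solution of \eqref{NLS} with $\psi(0)=\Gamma(r_0)$ blows up, for some $r_0$.
\end{cor}

The purely quadratic case of (C2) needs a different argument, because solutions defined for large positive $r$ only lead to a half-plane of complex times.

\begin{thm}\label{thmC}
There is a sequence of real-valued, even, analytic functions on the circle, converging to zero in every $C^m$-norm, such that the solutions of
\begin{equation}\label{NLS2}
\mi\psi_s=\psi_{xx}+\psi^2
\end{equation}
with these initial data all blow up. In particular, conjecture \emph{(C2)} is false, even for small data.
\end{thm}

\section{Two examples}\label{Ex}

\subsection{Convex petals}\label{Petals}

For $y\in\Sigma$ define
\begin{equation}\label{gVq}
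g:=y^k,\qquad V:=(\Im g)^{1/k},\qquad q:=|y|^2/V=\big(\Im(-1/g)\big)^{-1/k}\,.
\end{equation}
Note $0<V\leq|y|\leq q$. Under the ODE $\dot y=y^p$, the quantity $-1/g$ moves with constant real speed. The level curves of $q$ are therefore orbits. They are the nested homoclinic loops of one elliptic sector; compare section 3.3 of \cite{Fie}.

These petals are convex. Indeed, write $y=\rho e^{\mi\varphi}$. The Hessian of a function $\rho H(\varphi)$ has eigenvalues $0$ and $(H''+H)/\rho$. For $V$ and $q$ we have $H=\sin^{\pm1/k}(k\varphi)$, respectively, and
\[
H''+H=(1\mp k)\,H/\sin^2(k\varphi)\,.
\]
Since $k\geq1$, the function $V$ is concave and $q$ is convex.

We need this observation for the slightly more general real-time equation
\begin{equation}\label{yeq}
y_r=\Delta y+\kappa y+\gamma y^p\,,
\end{equation}
with a real constant $\kappa$ and a smooth complex coefficient $\gamma=\gamma(r)$.

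\begin{lem}\label{lemPetal}
While a solution $y$ of \eqref{yeq} takes values in $\Sigma$, the functions $V,q$ satisfy the boundary conditions and
\begin{align}
V_r&\geq\Delta V+BV\,,\qquad B:=\kappa+2\Re(\gamma g)+q^k\,\Im\gamma\,,\label{Vineq}\\
q_r&\leq\Delta q+(\kappa-q^k\,\Im\gamma)\,q\,.\label{qineq}
\end{align}
Suppose $y(r_0)$ takes values in $\Sigma$, and the solution $h$ of
\begin{equation}\label{heq}
h'=k(\Im\gamma-\kappa h)\,,\qquad h(r_0)=\min_{\Ob}q(r_0)^{-k}
\end{equation}
is positive on $[r_0,r_1]$. Then $y$ exists on $[r_0,r_1]$, takes values in $\Sigma$, and satisfies $|y|^k\leq q^k\leq1/h$.
\end{lem}

\begin{proof}
Without diffusion, $\dot g=k(\kappa g+\gamma g^2)$. The identity
\[
\Im(\gamma g^2)=2\Re(\gamma g)\,\Im g+|g|^2\,\Im\gamma
\]
gives $\dot V=BV$, and hence $\dot q=(\kappa-q^k\Im\gamma)q$. With diffusion, concavity of $V$ and convexity of $q$ give \eqref{Vineq} and \eqref{qineq}.

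The function $h^{-1/k}$ satisfies \eqref{qineq} with equality. By comparison, $q\leq h^{-1/k}$ as long as $y$ stays in $\Sigma$. Then $B$ is bounded, and \eqref{Vineq} implies $V\geq c>0$. The set $\{q\leq C,\ V\geq c\}$ is a compact subset of $\Sigma$. This proves the lemma.
\end{proof}

The homogeneous blow-up solutions themselves are
\begin{equation}\label{homog}
w=\big(k(T-t)\big)^{-1/k}\quad\text{and}\quad w=\sqrt\lambda\,\coth\big(\sqrt\lambda\,(T-t)\big)\,,
\end{equation}
for $\lambda=0$ and $\lambda>0$, respectively. Theorem \ref{thmA} is evident for them. After the upper detour, they return along the edge $\arg w=\pi/k$ of $\Sigma$.

\subsection{A supercritical obstruction}\label{Super}

Detours need not return to real time. Let $7\leq n\leq15$, $z:=\sqrt{1+n/2}$, and $a:=4(z-2)(3-z)>0$. Substitution shows that
\[
w=\frac{24\,a\,(T-t)}{(a(T-t)+|x|^2)^2}+\frac{24\,(z-2)}{a(T-t)+|x|^2}
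\]
solves $w_t=\Delta w+w^2$ on $\R^n$. This is an explicit self-similar solution of Galaktionov and Vázquez \cite{GV}. It is holomorphic for $t\notin[T,\infty)$. At each real time $t>T$, however, it is singular on the sphere $|x|^2=a(t-T)$. For the Cauchy problem, at least, some assumption like \emph{(a)--(c)} is therefore necessary.

\section{Proof of continuation theorem \ref{thmA}}\label{PfA}

We first continue $u$ to a rectangle above the real axis, with a bound of order $1/s$ for $g$. The imaginary part of $g$ then has a measure as its boundary value. Singularities correspond to atoms of that measure. We show that a nonzero imaginary part appears immediately after $T$, somewhere. A Harnack type estimate then bounds $q$, everywhere and uniformly in $s$.

\subsection{Reduction to assumption (c)}

\begin{lem}\label{lemc}
Each of the assumptions \emph{(a)} and \emph{(b)} implies \emph{(c)}.
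\end{lem}

\begin{proof}
Case \emph{(b)} is the argument of Friedman and McLeod \cite{FM}. Since $u$ is not stationary, $u_r>0$ on $\Ob$ for $r>r_0$. Hence $J:=u_r-\eps f(u)$ is positive at some time, for small $\eps>0$. It remains positive, because $J_r-\Delta J-f'(u)J=\eps f''(u)|\nabla u|^2\geq0$.

In case \emph{(a)} we invoke two Liouville theorems for $U_t=\Delta U+U^p$ on $\R^n$, with subcritical $p$. By Quittner \cite{Qui}, there is no positive solution for all $t\in\R$. By Merle and Zaag \cite{MZ}, any solution with $0\leq U\leq C|t|^{-1/k}$ for all $t<0$ is homogeneous. Note that $u$ is bounded below, by ODE comparison. All rescaled limits below are therefore nonnegative. Limits on a half-space satisfy Neumann conditions, and extend to $\R^n$ by reflection.

Suppose $(T-r)\|u(r)\|^k$ is unbounded. The doubling lemma \cite{PQS} provides times $r_j\to T$ with $M_j:=\|u(r_j)\|^k\to\infty$, such that $\|u(r)\|^k\leq2M_j$ for $|r-r_j|\leq j/M_j$. Rescaling at a maximum of $u(r_j)$ leads to a bounded positive solution for all $t\in\R$, which contradicts the first Liouville theorem. Hence $\|u(r)\|^k\leq C/(T-r)$.

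For any $\tau_j\searrow0$ and $x_j\in\Ob$, now consider $\tau_j^{1/k}u(T+\tau_jt,\,x_j+\sqrt{\tau_j}\,x)$. A subsequence converges, along with second derivatives. The limit is homogeneous, by the second Liouville theorem. Therefore
\begin{equation}\label{smallLap}
(T-r)^{p/k}\,\|\Delta u(r)\|\to0\quad\text{as }r\nearrow T\,.
\end{equation}

Fix a small $\eta>0$. Choose $r_0=T-\tau$ so close to $T$ that $A_0:=\eta\tau^{-p/k}$ exceeds both $\|\Delta u(r_0)\|$ and $\lambda$. Define
\[
J:=u_r-\theta f(u)+A\,,\qquad\theta:=1-\frac{r-r_0}{2\tau}\,,\qquad A:=A_0\Big(1+\frac{r-r_0}{\tau}\Big)\,.
\]
Then $J(r_0)\geq0$. Young's inequality gives $2pA_0|u|^k\leq|u|^p/(2\tau)+C_p\eta^kA_0/\tau$. Hence
\[
J_r-\Delta J-f'(u)J\ \geq\ \frac{|u|^p-\lambda}{2\tau}+\frac{A_0}{\tau}-2pA_0|u|^k\ \geq\ \frac{A_0}{\tau}\Big(\frac12-C_p\eta^k\Big)\ \geq\ 0\,.
\]
Thus $J\geq0$ up to time $T$. Since $\theta\geq1/2$ and $f\geq-\lambda$, this proves \emph{(c)} with $\eps=1/2$.
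\end{proof}

\subsection{Continuation above the real axis}\label{Rect}

From now on we assume \emph{(c)}. In case (P), put $\xi:=0$. In case (R), let $\xi$ solve $\dot\xi=f(\xi)$, with $\xi(0)$ below both $\min u_0$ and $-\sqrt\lambda$. Then $\xi$ exists for all $r\geq0$. In either case $W:=u-\xi$ solves
\[
W_r=\Delta W+W^p+bW\,,\qquad b:=f'(\xi)\leq0\,.
\]
In particular $W\geq c>0$ on $[0,T)$. By \emph{(c)}, there is $\kappa>0$ such that $W_r\geq\eps W^p-\kappa W$ near $T$. Define
\begin{equation}\label{ydef}
\beta(t):=\exp\Big(\kappa t-\int_0^tb\Big)\,,\qquad\gamma:=\beta^{-k}\,,\qquad y:=\beta\,(w-\xi)\,.
\end{equation}
The functions $\beta,\gamma$ are holomorphic near $T$, and positive for real $t$. Equation \eqref{PDE} for $w$ is equivalent to \eqref{yeq} for $y$, along each horizontal line close to the real axis. For real $r<T$ near $T$ we have
\begin{equation}\label{ymono}
y>0\,,\qquad y_r\geq\eps\gamma y^p\,.
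\end{equation}

Let $t_0:=T-4\delta$, with small $\delta>0$. At $t=t_0+\mi s$, Taylor expansion and \eqref{ymono} show that $y\in\Sigma$ and
\[
\Im(-1/g)=ks\,y^{-p}y_r\big|_{t_0}+O(s^2)\ \geq\ c_0s\,,
\]
for $0<s<s_1(\delta)$. Here $c_0>0$ does not depend on $\delta$. Also $|\Im\gamma(r+\mi s)|\leq C_1s$ near $T$. For $t_0\leq r\leq T+4\delta$, the solution of \eqref{heq} therefore satisfies
\[
h(r)\ \geq\ e^{-8k\kappa\delta}c_0s-8kC_1\delta s\ \geq\ c_0s/2\,,
\]
once $\delta$ is fixed small enough. By lemma \ref{lemPetal} and horizontal continuation, $w$ extends to the rectangle $t_0<r<T+4\delta,\ 0<s<s_1$, and
\begin{equation}\label{bound1/s}
y\in\Sigma\,,\qquad\Im g>0\,,\qquad|g|\leq q^k\leq C/s\,,\qquad|q^k\,\Im\gamma|\leq C\,.
\end{equation}
We now decrease $\delta$, keeping $t_0$ and $s_1$, so that $4\delta<\min\{s_1,1\}$. Put
\[
I:=(T-\delta,T+\delta)\,,\qquad I':=[T-3\delta,T+3\delta]\,.
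\]

\subsection{Boundary measures}

By \eqref{bound1/s}, each $g(\cdot,x)$ is locally a Herglotz function. The next lemma is a local form of the classical representation of such functions, with uniformity in $x$.

\begin{lem}\label{lemHerg}
For each $x\in\Ob$, the measures $\pi^{-1}\Im g(r+\mi s,x)\,dr$ on $(T-4\delta,T+4\delta)$ converge vaguely to a measure $\mu_x\geq0$, as $s\searrow0$. The measures $\mu_x$ depend vaguely continuously on $x$, vanish on $r<T$, and satisfy $\mu_x(I')\leq C$. Moreover
\begin{equation}\label{Herg}
g(t,x)=\int_{I'}\frac{d\mu_x(\tau)}{\tau-t}+g_0(t,x)\,,
\end{equation}
where $g_0(\cdot,x)$ is holomorphic for $|t-T|<2\delta$, and bounded there uniformly in $x$.
\end{lem}

\begin{proof}
Since $|g|\leq C/s$, a second primitive of $g$ with respect to $t$ extends continuously to $s=0$, with values in $X$. Two integrations by parts show that $\int g(r+\mi s,x)\phi(r)\,dr$ converges uniformly in $x$, for each test function $\phi$. Nonnegative distributions are measures. This proves the claims about $\mu_x$.

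Define $g_0$ by \eqref{Herg}. Then $|g_0|\leq C/s$, and $\Im g_0$ tends to zero as a distribution in the interior of $I'$. The imaginary part of a second primitive of $g_0$ is therefore affine on that interval. Subtract the corresponding affine function, apply Schwarz reflection, and differentiate twice. This extends $g_0$ to $|t-T|<3\delta$, with $|g_0|\leq C/|s|$. The sub-mean value inequality for $|g_0|^{1/2}$, on disks of radius $\delta$, gives the uniform bound.
\end{proof}

For $r_*\in I$, representation \eqref{Herg} and vague continuity imply
\begin{align}
\lim_{s\searrow0}\ s\,\Im g(r_*+\mi s,x_*)&=\mu_{x_*}(\{r_*\})\,,\label{atom1}\\
\limsup_{(r,s,x)\to(r_*,0,x_*)}s\,|g(r+\mi s,x)|&\leq\mu_{x_*}(\{r_*\})\,.\label{atom2}
\end{align}
For \eqref{atom2}, split the integral at $|\tau-r_*|=\eta$. The mass of the closed inner interval is upper semicontinuous in $x$. Then let $\eta\searrow0$.

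\subsection{Regular points}

We call $(r_*,x_*)\in I\times\Ob$ \emph{regular} if $y(r+\mi s,x)$ is bounded for $(r,x)$ near $(r_*,x_*)$ and small $s>0$.

We use (S2) in the following scaled form. Suppose $M\geq1$, and $|g|\leq2M$ on the cylinder $[r-1/M,r]\times\{x'\in\Ob:|x'-x|\leq M^{-1/2}\}$, at some fixed level $s$. Then
\begin{equation}\label{Schauder}
|y_r|\leq CM^{1+1/k}\,,\qquad|\nabla y|\leq CM^{1/2+1/k}\,,\qquad|g_t|\leq C_0M^2
\end{equation}
at $(r+\mi s,x)$, with $C_0\geq1$. By holomorphy, bounds on $r$-derivatives are also bounds on $s$-derivatives.

\begin{lem}\label{lemReg}
If $\mu_{x_*}(\{r_*\})<\eps_0:=1/(4C_0)$, then $(r_*,x_*)$ is regular. In particular, for each $x$, all but finitely many points of $I\times\{x\}$ are regular.
\end{lem}

\begin{proof}
By \eqref{atom2}, we have $s|g|<\eps_0$ on a small box $|r-r_*|\leq\rho^2,\ 0<s\leq\rho^2,\ |x-x_*|\leq\rho$, with $\rho\leq1$. Consider the weight
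\[
\mathsf d:=\min\big\{\rho^2-|r-r_*|,\ \rho^2-s,\ (\rho-|x-x_*|)^2\big\}\,.
\]
Fix a small $\sigma>0$. On the part $s\geq\sigma$ of the box, let $\mathsf d\,|g|$ attain its maximum at $(r',s',x')$. Denote the values of $\mathsf d$ and $|g|$ there by $\mathsf d'$ and $M$.

Suppose $\mathsf d'M>16$. Then $M>16$, and $\mathsf d\geq\mathsf d'/2$ on the set
\[
|r-r'|\leq1/M\,,\qquad s'\leq s\leq s'+1/M\,,\qquad|x-x'|\leq M^{-1/2}\,.
\]
Hence $|g|\leq2M$ on that set. By \eqref{Schauder}, $|g_t(r'+\mi s,x')|\leq C_0M^2$ for $s'\leq s\leq s'+1/M$. At $s=s'+1/(2C_0M)$ we conclude $|g|\geq M/2$, and therefore $s|g|\geq\eps_0$. This is a contradiction.

Thus $\mathsf d\,|g|\leq16$, for every $\sigma$. This proves regularity. The last claim follows from $\mu_x(I')\leq C$.
\end{proof}

Near a regular point, (S2) shows that $y(r+\mi s,x)$ converges uniformly, as $s\searrow0$, to a classical solution $y^0(r,x)\in\overline\Sigma$. The limit $V^0$ of $V$ is continuous, and $d\mu_x=\pi^{-1}(V^0)^k\,dr$ there. By \eqref{Vineq} and \eqref{bound1/s}, we also have $V^0_r\geq\Delta V^0-CV^0$ near interior regular points, in the sense of distributions. The strong minimum principle in (S2) therefore applies to $V^0$.

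\subsection{The imaginary part appears immediately}

Let $Z\subseteq I\times\Omega$ be the open set of regular points near which $V^0$ vanishes identically. We adapt the ellipsoid argument from Nirenberg's proof of the strong maximum principle \cite{Nir}. Here the ellipsoid may touch singular points, which we first have to exclude.

\begin{lem}\label{lemProp}
$Z=I_0\times\Omega$, for some open set $I_0\subseteq I$.
\end{lem}

\begin{proof}
Otherwise some time slice of $Z$ has a boundary point in the connected set $\Omega$. We then find $(r_1,x_1)\in Z$ and $(r_1,x_2)\notin Z$, such that $\Omega$ contains the closed ball of radius $2|x_2-x_1|$ around $x_1$. Choose $\eta>0$ with $[r_1-\eta,r_1+\eta]\times\{x_1\}\subset Z$. Let $\rho>0$ be maximal such that
\[
E:=\big\{(r-r_1)^2/\eta^2+|x-x_1|^2/\rho^2<1\big\}\ \subseteq\ Z\,.
\]
The boundary of $E$ contains a point $(r_*,x_*)\notin Z$, and $x_*\neq x_1$. Let $\nu$ be the unit vector pointing from $x_*$ to $x_1$. There is $c>0$ such that
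\begin{equation}\label{cone}
(r,\,x_*+\ell\nu)\in E\qquad\text{for }|r-r_*|\leq2c\ell\text{ and all small }\ell>0\,.
\end{equation}
In particular $\mu_{x_*+\ell\nu}$ vanishes on this time interval.

At the level $s=\ell^2$, rescale
\[
V_\ell(\theta,z):=\ell^{2/k}\,V\big(r_*+\ell^2\theta+\mi\ell^2,\ x_*+\ell z\big)\,,\qquad|\theta|<2,\ |z|<2\,.
\]
By \eqref{bound1/s} and \eqref{Schauder}, these functions are bounded and equicontinuous. By \eqref{Vineq} they satisfy $\partial_\theta V_\ell\geq\Delta V_\ell-CV_\ell$. From \eqref{Herg} and \eqref{cone} we obtain
\[
V_\ell(1,\nu)^k\ \leq\ \ell^2\big(C/(c\ell)+C\big)\ \to\ 0\,.
\]
Any limit of the $V_\ell$ thus vanishes at $(1,\nu)$. By (S2) it also vanishes at $(0,0)$. In view of \eqref{atom1}, this means $\mu_{x_*}(\{r_*\})=0$. By lemma \ref{lemReg}, the point $(r_*,x_*)$ is regular.

Take a cylinder of regular points around $(r_*,x_*)$. For small $\ell$, it contains the zero $(r_*+c\ell,\,x_*+\ell\nu)$ of $V^0$. By (S2), $V^0$ vanishes at all earlier times in the cylinder. Hence $(r_*,x_*)\in Z$, a contradiction.
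\end{proof}

\begin{prop}\label{propDich}
Suppose $u$ is not homogeneous. Then there are regular points $(r_1,x_1)\in I\times\Omega$ with $V^0(r_1,x_1)>0$ and with $r_1>T$ arbitrarily close to $T$.
\end{prop}

\begin{proof}
Suppose not. Recall that $V^0=0$ for $r<T$. For some $\eta>0$, all regular points of $(T-\eta,T+\eta)\times\Omega$ then belong to $Z$. By lemmata \ref{lemReg} and \ref{lemProp}, the set $I_0$ contains all but finitely many points of $(T-\eta,T+\eta)$. After decreasing $\eta$, the only possible exception is $T$.

On that interval, $\mu_x$ is therefore a point mass $a(x)$ at $T$. By vague continuity this holds for all $x\in\Ob$, and $a$ is continuous. By \eqref{Herg}, the function $g-a(x)/(T-t)$ is holomorphic and uniformly bounded near $t=T$. Since $u$ blows up, $a\not\equiv0$.

Put $\tau:=T-t$. Locally on the open set $\{a>0\}$, the function $Y:=\tau^{1/k}y=(\tau g)^{1/k}$ has a convergent expansion $\sum_{j\geq0}Y_j(x)\tau^j$, with continuous coefficients. It solves
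\[
Y/k-\tau Y_\tau=\tau\Delta Y+\kappa\tau Y+\gamma Y^p\,.
\]
Compare coefficients, in the sense of distributions in $x$. Order zero gives $a=Y_0^k=1/(k\gamma(T))$. By continuity and connectedness, $a$ equals this constant on all of $\Ob$. Order $j\geq1$ gives
\[
-(j+1)\,Y_j=\Delta Y_{j-1}+\big(\text{a function of }Y_0,\ldots,Y_{j-1}\big)\,.
\]
By induction, all $Y_j$ are constant. Hence $u$ is homogeneous near $T$, and by analyticity for all $0<r<T$. This contradiction proves the proposition.
\end{proof}

\subsection{A Harnack type estimate}

The potential $B$ in \eqref{Vineq} is not uniformly integrable as $s\searrow0$, a priori. Its time primitive, however, is a logarithmic potential. This cancellation is enough to run the logarithmic estimate of Nash \cite{Nash}, followed by a dyadic argument in the manner of Domar \cite{Dom}.

\begin{prop}\label{propHarnack}
Suppose $(r_1,x_1)\in I\times\Omega$ is regular and $V^0(r_1,x_1)>0$. Then all points of $(r_1,T+\delta)\times\Ob$ are regular, and $V^0>0$ there.
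\end{prop}

\begin{proof}
Fix $r_1<r_2<r_3<r_4<T+\delta$, and $m:=n+2$. We work at a fixed small level $s>0$. All constants will be independent of $s$. Brackets $\langle\cdot\rangle$ denote averages over $\Omega$.

\emph{Step 1: removing the potential.}
Let $U(r,x):=\int_{T-\delta}^rB\,dr'$. Since $\gamma$ is holomorphic, \eqref{Herg} implies
\[
\gamma(t)g(t,x)=\int_{I'}\frac{\gamma(\tau)\,d\mu_x(\tau)}{\tau-t}+O(1)\,.
\]
Here $\gamma(\tau)$ is real, and $\mu_x$ is supported in $\tau\geq T$. With \eqref{bound1/s} we obtain
\[
U(r,x)=-2\int_{I'}\gamma(\tau)\log|\tau-r-\mi s|\,d\mu_x(\tau)+O(1)\,.
\]
By Minkowski's inequality, $U$ is bounded in $L^m(I\times\Omega)$. Let $\Psi$ and $\Xi$ solve
\[
\Psi_r=\Delta\Psi+B\,,\qquad\Xi_r=\Delta\Xi+U\,,
\]
with zero initial values at $r=T-\delta$. Then $\Psi=\Xi_r$, and (S3) yields
\begin{equation}\label{PsiLm}
\|\Psi\|_{L^m(I\times\Omega)}\leq C\,.
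\end{equation}
Kolmogorov's weak type inequality for Cauchy integrals of measures \cite{Gar}, applied to \eqref{Herg}, gives $|\{r\in I:|g(r+\mi s,x)|>\alpha\}|\leq C/\alpha$. Hence also
\begin{equation}\label{logy}
\|\log^+|y|\,\|_{L^m(I\times\Omega)}\leq C\,.
\end{equation}
By \eqref{Vineq}, the function $L:=\log V-\Psi$ satisfies the boundary conditions and
\begin{equation}\label{Lineq}
L_r\geq\Delta L+|\nabla\log V|^2\,.
\end{equation}

\emph{Step 2: a lower bound for $L$.}
By \eqref{Lineq}, the average $N(r):=\langle L\rangle$ is nondecreasing. By assumption, there are $\eta>0$ and a ball $\omega\subset\Omega$ such that $V\geq\eta$ on $[r_1-\eta,r_1]\times\omega$, for all small $s$. On that time interval, Poincaré's inequality gives
\[
N'\ \geq\ c\,\big\langle(\log V-\langle\log V\rangle)^2\big\rangle\ \geq\ c\,\big((\log\eta-N-\langle\Psi\rangle)^+\big)^2\,.
\]
By \eqref{PsiLm}, we have $\langle\Psi\rangle\leq C_2$ on a set $A\subseteq[r_1-\eta,r_1]$ of measure at least $\eta/2$. Put $\zeta:=\log\eta-C_2-N$. If $\zeta(r_1)>0$, then $\zeta>0$ at earlier times, $1/\zeta$ is nondecreasing, and $(1/\zeta)'\geq c$ on $A$. In any case, therefore, $\zeta(r_1)\leq2/(c\eta)$. This shows $N(r)\geq-C$ for $r\geq r_1$.

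Since $V\leq|y|$, estimates \eqref{PsiLm} and \eqref{logy} bound $L^+$ in $L^1(I\times\Omega)$. Hence $\langle L^+(r')\rangle\leq C$ at some time $r'\in[r_1,r_2]$. Together with $N(r')\geq-C$, this bounds $L(r')$ in $L^1(\Omega)$. By \eqref{Lineq} and (S3),
\begin{equation}\label{Llower}
L(r)\ \geq\ e^{(r-r')\Delta}L(r')\ \geq\ -C\qquad\text{for }r_3\leq r<T+\delta\,.
\end{equation}
Since $\log q=2\log|y|-L-\Psi$, we conclude
\begin{equation}\label{logq}
\int_{r_3}^{r_4}\!\!\int_\Omega(\log^+q)^m\,dx\,dr\ \leq\ C\,.
\end{equation}

\emph{Step 3: an upper bound for $q$.}
By \eqref{qineq} and \eqref{bound1/s}, the function $\tilde q:=e^{-C_3(r-r_3)}q$ is a subsolution of the heat equation, for suitable $C_3>0$. It also satisfies \eqref{logq}. Its maximum $Q(r):=\max_x\tilde q$ is continuous and nonincreasing.

Suppose $Q(r_4)\geq2^{j_0}$, for an integer $j_0\geq3$. The intervals
\[
I_j:=\{r\in[r_3,r_4]\,:\ 2^j\leq Q(r)<2^{j+1}\}\,,\qquad j\geq j_0\,,
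\]
partition $[r_3,r_4]$. Let $\ell_j$ denote their lengths. If $\ell_j>0$, let $r''$ be the right endpoint of $I_j$. For $r$ in the left half of $I_j$ we have $\tilde q(r'')\leq e^{(r''-r)\Delta}\tilde q(r)$. By (S3),
\[
2^j\ \leq\ Q(r'')\ \leq\ 2^{j-1}+2^{j+1}\,C\ell_j^{-n/2}\,\big|\{x:\tilde q(r,x)>2^{j-1}\}\big|\,.
\]
The last set thus has measure at least $c\,\ell_j^{n/2}$. Now \eqref{logq} implies $(j-1)^m\ell_j^{1+n/2}\leq C$. Since $m=n+2$, this means $\ell_j\leq C(j-1)^{-2}$. Summation gives
\[
r_4-r_3\ \leq\ C/(j_0-2)\,.
\]
This bounds $j_0$, independently of $s$. Therefore $|y|\leq q\leq C$ for $r_4\leq r<T+\delta$, and all points with $r>r_4$ are regular.

\emph{Step 4: positivity.}
By \eqref{PsiLm}, \eqref{Llower}, and Fatou's lemma, $V^0>0$ almost everywhere in $(r_4,T+\delta)\times\Omega$. The potential $B$ is now bounded there, uniformly in $s$. Thus \eqref{Vineq} implies
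\[
V^0(r)\ \geq\ e^{-C(r-r')}\,e^{(r-r')\Delta}\,V^0(r')\qquad\text{for }r_4<r'<r<T+\delta\,.
\]
Positivity of the heat kernel gives $V^0>0$ on $(r_4,T+\delta)\times\Ob$. Since $r_4>r_1$ was arbitrary, this proves the proposition.
\end{proof}

\subsection{Completion of the proof}

In view of \eqref{homog}, we may assume that $u$ is not homogeneous. By propositions \ref{propDich} and \ref{propHarnack}, all points of $(T,T+\delta)\times\Ob$ are regular, and $y^0\in\Sigma$ there. Hence
\[
w^+:=\xi+y^0/\beta
\]
is a classical solution of \eqref{PDE} for $T<r<T+\delta$. It takes values in $\Sigma$, because $\beta>0$ and either $\xi=0$, or else $\xi$ is real and $\Sigma$ is the upper half-plane. By (S1), $w^+$ extends holomorphically to a neighborhood of $(T,T+\delta)$. Above the real axis this extension coincides with $w$, since both have the same continuous boundary values.

Fix $r_5\in(T,T+\delta)$. For small $s_0$ and $|s|<s_0$, the profiles $w(r_5+\mi s)$ take values in $\Sigma$. Apply lemma \ref{lemPetal} once more, this time to $w+\sqrt\lambda$, with $\gamma=1$ and $\kappa=-2\sqrt\lambda$. Then $h(r)=h(r_5)\exp(2\sqrt\lambda\,(r-r_5))$ stays positive. The solutions therefore exist for all $r\geq r_5$ and remain in $\Sigma$. Horizontal continuation provides the claimed domain, and claim \emph{(ii)} follows.

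For $\lambda>0$, the same bound shows exponential convergence to $-\sqrt\lambda$. For $\lambda=0$, choose $\alpha>0$ so small that $e^{-\mi\alpha}w^+(r_5)$ still takes values in $\Sigma$. Apply the lemma to $e^{-\mi\alpha}w^+$, with $\kappa=0$ and $\gamma=e^{\mi k\alpha}$. Then $h$ grows linearly, and $\|w^+(r)\|=O(r^{-1/k})$. This proves claim \emph{(i)}.

Finally, \eqref{Herg} implies $g(r,x)\geq\mu_x(\{T\})/(T-r)-C$ for real $r<T$ near $T$. If $x$ is not a blow-up point, then $\mu_x(\{T\})=0$, and $(T,x)$ is regular by lemma \ref{lemReg}. This proves claim \emph{(iii)}, and theorem \ref{thmA}. \hfill$\bowtie$

\section{Proof of rigidity theorem \ref{thmB}}\label{PfB}

In this section and the next, we complexify space as well as time.

\subsection{A universal bound}

\begin{lem}\label{lemUniv}
Let $f$ be a polynomial of degree $d\geq2$. Let $w$ be holomorphic, and solve \eqref{PDE}, in the polydisk $\{|t-t_1|<\rho^2,\ |x-x_1|_\infty<\rho\}\subset\C^{1+n}$. Then
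\[
|w(t_1,x_1)|^{d-1}\ \leq\ C\,(1+\rho^{-2})\,,
\]
where $C$ depends on $f$ and $n$ only.
\end{lem}

\begin{proof}
For $0\leq\sigma<\rho$, let $M(\sigma)$ be the maximum of $|w|$ for $|t-t_1|\leq\sigma^2,\ |x-x_1|_\infty\leq\sigma$. Choose $M_0$ such that $|f(z)|\geq c|z|^d$ for $|z|\geq M_0$. We may assume $M(0)\geq M_0$. Cauchy's estimates, applied to $f(w)=w_t-\Delta w$, give
\[
c\,M(\sigma)^d\ \leq\ (2n+1)\,h^{-2}M(\sigma+h)\,,\qquad\text{for }\sigma+h<\rho\,.
\]
A step of length $h=C_1M(\sigma)^{-(d-1)/2}$ therefore at least doubles $M$. Starting from $\sigma=0$, the sum of all successive steps is at most $C_2M(0)^{-(d-1)/2}$. Since $M$ is bounded on compact subintervals of $[0,\rho)$, that number must be at least $\rho$.
\end{proof}

\subsection{Extension to complex space}

Spatial analyticity of parabolic solutions is classical. We include the short proof, because we need uniformity.

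\begin{lem}\label{lemAnal}
Let $f$ be a polynomial, $w$ a solution on $D$, $K\subset D$ compact, and $x_1\in\Omega$. Then the functions $w(t,\cdot),\ t\in K$, extend holomorphically to a common polydisk $P\subset\C^n$ centered at $x_1$, with a common bound.
\end{lem}

\begin{proof}
For $t\in K$ consider the backward real cylinders $Q_\sigma:=(t-\sigma^2,t]\times\{|x-x_1|<\sigma\}$, with $\sigma\leq\rho$. Here $\rho\leq1$ is small and independent of $t$. Define
\[
N_j:=\sup_{0<\sigma<\rho}\ \max_{|\alpha|=j}\ \frac{(\rho-\sigma)^j}{j!}\,\sup_{Q_\sigma}|\partial_x^\alpha w|\,,
\]
and define $F_j$ in the same way for $f(w)$. The interior gradient estimate for the heat equation reads
\[
\sup_{Q_\sigma}|\nabla v|\ \leq\ C\Big(\eta^{-1}\sup_{Q_{\sigma+\eta}}|v|+\eta\sup_{Q_{\sigma+\eta}}|v_r-\Delta v|\Big)\,.
\]
For $v=\partial_x^\alpha w$ and $\eta=(\rho-\sigma)/(j+1)$ it yields $N_{j+1}\leq C(N_j+F_j)$.

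Let $\tilde f$ be obtained from $f$ by taking absolute values of the coefficients. By the Leibniz rule, $F_j$ is at most the coefficient of $z^j$ in $\tilde f(\sum N_iz^i)$. Hence $\sum N_jz^j$ is majorized by the solution of
\[
N=N_0+Cz\,(N+\tilde f(N))\,.
\]
That solution is analytic near $z=0$, by the implicit function theorem. Therefore $N_j\leq C^{j+1}$, uniformly for $t\in K$.
\end{proof}

\subsection{Completion of the proof}

The following extension argument is of the Hartogs type; compare \cite{Sic}. Let $D=\C$, or let $D$ be a punctured disk centered at $t=0$. Expand
\[
w(t,x)=\sum_ja_j(x)\,t^j\,,\qquad a_j\in X\,.
\]
Fix a circle $K=\{|t|=\rho\}$ in $D$, and $x_1\in\Omega$. By lemma \ref{lemAnal} and Cauchy's formula, the $a_j$ extend to $P$, with $|a_j|\leq C\rho^{-j}$. At real points of $P$ we also have $|a_j|\leq C_RR^{-j}$, for every circle $|t|=R$ in $D$.

Apply the two-constants theorem \cite{Ran}, in one variable at a time. On the concentric polydisk $P'$ of half the size, this gives
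\[
|a_j|\ \leq\ (C\rho^{-j})^{1-\theta}\,(C_RR^{-j})^\theta\,,
\]
with $0<\theta<1$ independent of $j$ and $R$.

In case \emph{(i)}, $R$ may be arbitrarily large. The series then converges locally uniformly on $\C\times P'$. Its sum solves \eqref{PDE} there, by the identity theorem. Lemma \ref{lemUniv} shows that $w(\cdot,x_1)$ is bounded on $\C$, and hence constant. This proves claim \emph{(i)}.

In case \emph{(ii)}, we take $R$ arbitrarily small for $j<0$. The series converges locally uniformly on $\{0<|t|<\rho\}\times P'$. Lemma \ref{lemUniv}, with time radius $|t|/2$, gives
\[
|w(t,x_1)|\leq C|t|^{-1/(d-1)}\qquad\text{as }t\to0\,.
\]
For $d\geq3$, all $a_j$ with $j<0$ therefore vanish. For $d=2$, they vanish for $j<-1$.

Let $d=2$, and let $f_2$ be the leading coefficient of $f$. At order $t^{-2}$, equation \eqref{PDE} reads $-a_{-1}=f_2a_{-1}^2$. By continuity, either $a_{-1}\equiv0$, or $a_{-1}\equiv-1/f_2$. In the first case the singularity is removable. In the second case, order $t^{j-1}$ gives
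\[
(j+2)\,a_j=\Delta a_{j-1}+\big(\text{a polynomial in }a_{-1},\ldots,a_{j-1}\big)\,,\qquad j\geq0\,.
\]
By induction, all $a_j$ are constant. This proves theorem \ref{thmB}. \hfill$\bowtie$

\section{Proof of Schrödinger theorem \ref{thmC}}\label{PfC}

\subsection{Vertical continuation}

\begin{lem}\label{lemStrip}
Let $f$ be a real polynomial, and let $u$ be a real solution of \eqref{PDE} on the circle, for $r$ in an open interval. Suppose none of the solutions of \eqref{NLS} with $\psi(0)=u(r)$ blows up. Then $u$ extends to a solution on the whole vertical strip over that interval.
\end{lem}

\begin{proof}
The space $H^1$ is a Banach algebra, on which the linear Schrödinger group is unitary. Hence the local flow $S^s$ of \eqref{NLS} is holomorphic on its open domain in $H^1$. Define $w(r-\mi s):=S^s(u(r))$. For small $s$, this is the local holomorphic extension of $u$ from (S1), by uniqueness. Near any $t_1=r_1-\mi s_1$ we therefore have $w(t)=S^{s_1}(u(t+\mi s_1))$, which is holomorphic. Equation \eqref{PDE} follows from \eqref{NLS}, and holds classically because $w_{xx}=w_t-f(w)$.
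\end{proof}

Corollary \ref{corB} is immediate from lemma \ref{lemStrip} and theorem \ref{thmB}\emph{(i)}.

\subsection{A resonant solution}

Following the suggestion of \cite{Jaq}, we use a resonance in the strong stable manifold of zero.

\begin{lem}\label{lemRes}
For large $r_0$ there is a real even solution $u=\sum_{j\in\mathbb Z}a_j(r)e^{\mi jx}$ of $u_r=u_{xx}+u^2$, for $r\geq r_0$, such that
\begin{align}
\|u(r)\|_r:=\sum_j|a_j(r)|\,e^{|j|r/8}\ &\leq\ Ce^{-7r/8}\,,\label{weight}\\
a_2(r)\ &=\ \tfrac12e^{-2r}+\tfrac13\,r\,e^{-4r}+O(e^{-4r})\,.\label{secular}
\end{align}
\end{lem}

\begin{proof}
Put $\hat u:=u_1+u_2+u_3$, with
\[
u_1=2e^{-r}\cos x\,,\qquad u_2=e^{-2r}(\cos2x-1)\,,\qquad u_3=e^{-3r}\big(\cos x+\tfrac13\cos3x\big)\,.
\]
The operator $\partial_r-\partial_x^2$ maps $u_1,u_2,u_3$ to $0,\ u_1^2,\ 2u_1u_2$, respectively. The error $E:=\hat u_{xx}+\hat u^2-\hat u_r$ is therefore
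\begin{equation}\label{error}
E=e^{-4r}\big(\tfrac72+\tfrac23\cos2x+\tfrac76\cos4x\big)+2u_2u_3+u_3^2\,.
\end{equation}
The norms $\|\cdot\|_r$ are submultiplicative. Note $\|\hat u\|_r\leq Ce^{-7r/8}$ and $\|E\|_r\leq Ce^{-7r/2}$.

For $u=\hat u+v$ we have to solve $v_r=v_{xx}+G$, where $G:=E+2\hat uv+v^2$. In terms of Fourier coefficients, we require
\[
v_j(r)=\begin{cases}-\displaystyle\int_r^\infty e^{-j^2(r-r')}G_j(r')\,dr'\,,&|j|\leq1\,,\\[3mm]
\phantom{-}\displaystyle\int_{r_0}^re^{-j^2(r-r')}G_j(r')\,dr'\,,&|j|\geq2\,.\end{cases}
\]
The weighted rates $j^2-|j|/8$ are at most $7/8$ in the first line, and at least $15/4$ in the second. The number $7/2$ lies in between. The linear map $G\mapsto v$ is therefore bounded in the norm $\sup_{r\geq r_0}e^{7r/2}\|v(r)\|_r$, uniformly in $r_0$. For large $r_0$, contraction provides a real even solution with $\|v(r)\|_r\leq Ce^{-7r/2}$. This proves \eqref{weight}.

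By \eqref{error}, $G_2=\tfrac13e^{-4r}+O(e^{-9r/2})$. Integrating $v_2'=-4v_2+G_2$ proves \eqref{secular}.
\end{proof}

\subsection{Completion of the proof}

By \eqref{weight}, the profiles $u(r)$ are analytic and tend to zero in every $C^m$. It remains to show that \eqref{NLS2} blows up for $\psi(0)=u(r)$, along some sequence $r\to\infty$.

Suppose not. By lemma \ref{lemStrip}, $u$ then extends to a solution $w$ on a neighborhood of some half-plane $\Re t\geq r_1>r_0$. Put $z:=t-r_1$. The Fourier coefficients $a_j(t)$ are holomorphic, and bounded by $\|w(t)\|$.

We first propagate spatial analyticity from real to complex times. Given $\eps>0$, take any $R$ so large that $R/8\leq\eps R^{3/2}\cos(3\pi/8)$. On the quarter disk $|z|\leq R,\ 0\leq\arg z\leq\pi/2$, consider
\[
a_j(t)\,\exp\Big(|j|\,\big(z/8-\eps\,(e^{-\mi\pi/4}z)^{3/2}\big)\Big)\,.
\]
On the real side these functions are bounded uniformly in $j$, by \eqref{weight}. On the imaginary side and on the arc, the exponential has modulus at most one. The maximum principle gives
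\[
|a_j(t)|\ \leq\ C_{\eps,R}\,\exp\Big(-|j|\,\big(\Re z/8-\eps|z|^{3/2}\big)\Big)\,.
\]
The lower quarter disk is symmetric. Since $\eps$ was arbitrary, the Fourier series of $w$ converges locally uniformly in the region $|\Im x|<\Re z/8$.

Lemma \ref{lemUniv}, with $\rho=1$, now shows that $w$ is uniformly bounded for real $x$ and $\Re z\geq10$. In particular,
\[
v_2(t)=a_2(t)-\tfrac12e^{-2t}
\]
is bounded on that half-plane.

For $0<\nu<4$, the function $e^{\nu t}v_2(t)$ is of exponential type. It is bounded on the line $\Re z=10$, uniformly in $\nu$. By \eqref{secular}, it is also bounded on the real ray. The Phragmén--Lindelöf principle, applied to both quadrants, shows that it is bounded on the half-plane. It is then bounded by its supremum on the boundary line. Letting $\nu\nearrow4$, we obtain $|v_2(r)|\leq Ce^{-4r}$. This contradicts the secular term in \eqref{secular}, and proves theorem \ref{thmC}. \hfill$\bowtie$

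\section{Discussion}\label{Dis}

\subsection{Blow-up and blow-down}

Theorem \ref{thmA} is a PDE version of the concatenation of blow-up and blow-down orbits in \cite{Fie}. The initial profiles $w(t_0+\mi s)$, with small $s>0$, converge to $u(t_0)$ and generate global real-time solutions. These solutions converge to $u$ before $T$, and to $w^+$ after $T$. The lower perturbations converge to $w^-$ instead.

Homogeneous solutions return along an edge of the sector $\Sigma$. Any spatial inhomogeneity moves the whole profile into the interior of $\Sigma$, instantly. For $p=2$, this is exactly what separates the two detours.

\subsection{Open problems}

Our proof of theorem \ref{thmA} uses $p\geq2$ for the concavity of $V$. It uses Neumann or periodic conditions to keep $y$ away from the vertex of $\Sigma$. We have not treated $1<p<2$, Dirichlet conditions, or general polynomials $f$. For Masuda's equation in dimensions $n\geq6$, we only cover solutions which satisfy \emph{(b)} or \emph{(c)}; compare section \ref{Super}.

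We have not shown that $T$ is an isolated branch point. The continuation of $w^+$ into the lower half-plane, near $T$, may meet further singularities or a natural boundary.

Finally, theorem \ref{thmC} provides blow-up for certain points of the strong stable manifold of zero. Jaquette's conjecture \cite{Jaq}, that this manifold characterizes the real blow-up data of \eqref{NLS2}, is not decided here.

\end{document}
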